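\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\mean}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}
\title{Degrees of Freedom of the MISO-OFDMA Broadcast Channel with
Rate-Limited Output Feedback: $d$ Streams Cost $d^2/K$ Feedback Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fading Multiple-Input-Single-Output (MISO) Broadcast Channel (BC)
with $M$ transmit antennas and $K$ users. The users know the channel matrices.
The transmitter knows only what they report over links carrying $B\log P$ bits
per channel use in total, and the reports may depend on both the channels and
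the received signals. We show that the sum Degrees of Freedom (\emph{DoF}) are
within absolute constant factors of $\min\{M,K,1+\sqrt{KB}\}$ for all parameters,
and equal $(1+o(1))\min\{M,\sqrt{KB}\}$ whenever $1/K\ll B\ll K$. Thus $d$
streams, with $1\ll d\ll K$, cost asymptotically $(d^2/K)\log P$ feedback bits.
This is $K$ times less than zero-forcing with quantized channel vectors requires.
For fixed $M$, the full multiplexing gain is approached with $B=M(M-1)/K$, which
vanishes as users are added. In the scheme, a few users report linear sketches of
their outputs, and the same sketches complete the observations of all other
users. The converse holds for all linear and nonlinear codes and feedback rules.
\end{abstract}

\section{Introduction}
The multiplexing gain of a multi-antenna downlink depends on feedback, and the
uplink capacity available for feedback is limited. Hao, Rassouli and Clerckx
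\cite{HRC} studied this tradeoff for two users whose Channel State Information at
the Transmitter (CSIT) has an arbitrary quality in each subband. They obtained a
\emph{DoF} region governed by the average qualities. Davoodi and Jafar \cite{DJ}
pointed out a gap in that converse, and introduced aligned image sets to prove
the collapse of \emph{DoF} conjectured in \cite{LSW}, for bounded densities. With
this method Joudeh and Clerckx \cite{JC} confirmed the region of \cite{HRC} and
extended the outer bound to $K$ users.

These works prescribe the quality of the CSIT. The underlying resource, however,
is the number of feedback bits. Jindal \cite{Jindal} showed that zero-forcing
beamforming (ZFBF) supports $d$ streams from $d$ antennas when each of $d$ users
quantizes its channel with $(d-1)\log P$ bits. The total is $d(d-1)\log P$. The
accuracy and the share of time for which CSIT is needed were studied in
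\cite{CJS,CYE}. Multiuser diversity reduces the feedback load at a fixed SNR
\cite{SH,BK}, but it does not change the pre-log when $K$ is fixed and
$P\to\infty$.

A user can also report what it has received. The scheme of Maddah-Ali and Tse
\cite{MAT}, whose feedback cost is examined in \cite{XAJ}, recycles overheard
signals. Wu and Wigger \cite{WW} showed that compressed outputs, relayed by the
transmitter, enlarge the capacity region of many broadcast channels.
Nevertheless, every \emph{DoF} scheme we know of spends a total feedback rate at
least proportional to $(d-1)\log P$, however large $K$ is. On the converse side,
the bounds of \cite{DJ,JC} assume CSIT that is independent of the messages, and
the bounds of \cite{MAT,CYE} place no limit on the rate of delayed feedback.

We ask how many \emph{DoF} a given feedback rate can support when its content is
unrestricted. Our contributions are the following.
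\begin{enumerate}
\item We give a scheme with $m(K-m)/(K-1)$ \emph{DoF} and total feedback rate
$\frac{m(m-1)}{K-1}\log P$, for every $m\le\min\{M,K-1\}$. The transmitter never
uses a channel estimate. A variant needs only delayed feedback.
\item We prove a converse that matches the scheme, including the leading
constant, when $1/K\ll B\ll K$, and up to constant factors everywhere.
\item We show that the gain from $K$ disappears if a user's report may not depend
on the other users' channels.
\end{enumerate}

Several ingredients come from earlier work. The monomial construction is due to
Cadambe and Jafar \cite{CJ}. Yao and Jafar \cite{YJ} used it to show that a short
broadcast can complete the generic side information of many users. That is the
closest relative of our scheme, but there the encoder knows all the coefficients.
Here the broadcast is assembled from separate users' outputs by a transmitter
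that knows none of them. The computation of shifted coefficient sums over the air
follows \cite{NW,SA}. Lemma~\ref{lem:proj} is a multiscale form of the collision
argument used in \cite{DJ} and in Kaufman's proof of the projection theorem
\cite{Kaufman}.

Section~\ref{sec:model} states the model and the results.
Sections~\ref{sec:conv} and~\ref{sec:ach} contain the converse and the scheme.
Section~\ref{sec:local} treats feedback based on local channel knowledge, and
Section~\ref{sec:concl} concludes.

Bold lower case letters are vectors, $\E$ is expectation, and
$x^+=\max\{x,0\}$ is applied entrywise. A set used as a subscript collects
variables, as in $W_S=(W_k)_{k\in S}$. Logarithms have base $2$.

\section{System Model and Main Results}\label{sec:model}
\subsection{$K$-user MISO BC}
A channel use is one subband of one OFDMA symbol. We number the channel uses
$t=1,\dots,n$ in time order. User $k$ observes
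\begin{equation}
y_{k,t}=\mathbf h_{k,t}^T\mathbf x_t+\epsilon_{k,t},\qquad
\frac1n\sum_{t=1}^n\E\|\mathbf x_t\|^2\le P,
\end{equation}
where $\mathbf x_t\in\mathbb C^M$. All channel entries and noise samples are
i.i.d.\ $\mathcal{CN}(0,1)$. Write $\HH_k=(\mathbf h_{k,t})_{t\le n}$ and
$\HH=(\HH_1,\dots,\HH_K)$. The sequences $X$, $y_k$ and $\epsilon_k$ are defined
likewise. As in \cite{LSW,DJ,MAT,CYE}, the users know the channels of all users.

\subsection{Feedback Model}
Before channel use $t$, user $k$ sends the transmitter a symbol $F_{k,t}$ from a
finite set $\mathcal F_{k,t}$. The other users do not hear it. The symbol is any
function of $y_{k,1},\dots,y_{k,t-1}$ and of the channel matrices up to and
including use $t$. The total budget is
\begin{equation}\label{eq:budget}
\sum_{k,t}\log|\mathcal F_{k,t}|\le nB\log P .
\end{equation}
Thus $B$ counts complex symbols of feedback per channel use. Instantaneous
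quantized CSIT is a special case. We call the feedback \emph{delayed} if
$F_{k,t}$ does not depend on the channel matrix of use $t$.

\subsection{DoF Definition}
The messages $W=(W_1,\dots,W_K)$ are uniform, have rates $R_1,\dots,R_K$, and are
independent of each other, of the channels and of the noise. The input
$\mathbf x_t$ is a function of $W$ and the feedback received so far. User $k$
decodes $W_k$ from $(y_k,\HH)$. Let $C_\Sigma(P)$ be the supremum of the sum rates
achievable with vanishing error probability as $n\to\infty$, and put
\begin{equation}
d^*=d^*(M,K,B)=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log P}.
\end{equation}
Limits in $M$, $K$ or $B$ are always taken after this one. Serving one user, and
letting all users cooperate, give $1\le d^*\le\min\{M,K\}$.

\subsection{Main Results}
\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that, for all $M$, $K$ and $0\le B\le K$,
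\begin{equation}\label{eq:main}
\Big(1-\sqrt{B/K}\Big)\min\big\{M,\sqrt{KB}-1\big\}\le d^*\le
\min\Big\{M,\ \big(1+C_0(B/K)^{1/4}\big)\sqrt{KB}+C_0\Big\}.
\end{equation}
Consequently, uniformly in $M$,
\begin{equation}\label{eq:law}
d^*=(1+o(1))\min\{M,\sqrt{KB}\}\qquad\text{as }KB\to\infty,\ B/K\to0 .
\end{equation}
For all $M$, $K$ and $B\ge0$, $d^*$ is within absolute constant factors of
$\min\{M,K,1+\sqrt{KB}\}$.
\end{theorem}

The theorem follows from two explicit bounds.

\begin{proposition}\label{prop:conv}
For all integers $0\le q<u\le K$,
\begin{equation}\label{eq:conv}
KB\ \ge\ (u-q)\Big(d^*-B-\frac{2uB}{q+1}\Big)-d^*
-\frac{K}{K-u+1}\cdot\frac{(u+1)^2}{4}.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:ach}
Let $1\le m\le\min\{M,K-1\}$. The sum \emph{DoF} $d$ is achievable with budget $B$
for
\begin{equation}\label{eq:ach1}
(d,B)=\frac{\big(m(K-m),\ m(m-1)\big)}{K-1},
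\end{equation}
and it is achievable with delayed feedback for
\begin{equation}\label{eq:ach2}
(d,B)=\frac{\big(m(K-m),\ m(m-1)\big)}{K+m(m-2)}.
\end{equation}
\end{proposition}

The two bounds are also close for a fixed number of streams.

\begin{corollary}\label{cor:fixed}
Fix integers $2\le m\le M$, let $B=\beta/K$ with $\beta$ fixed, and let
$K\to\infty$. If $\beta\ge m(m-1)$, then $\liminf d^*\ge m$, even with delayed
feedback. If $\beta<m(m-2)$, then $\limsup d^*<m$.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:ach2}. For the second, take $q=0$ and
$u=2m-1$ in \eqref{eq:conv}. In the limit this gives
$\beta\ge(2m-2)\limsup d^*-m^2$.
\end{proof}

For example, with $M=4$ and $K=100$, \eqref{eq:ach1} gives about $3.88$ \emph{DoF}
at $B\approx0.12$. Time-shared ZFBF with quantized channels uses $B\approx11.3$
for the same \emph{DoF}.

Our scheme uses the other users' channels to form the feedback. This cannot be
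avoided.

\begin{theorem}\label{thm:local}
If each $F_{k,t}$ is a function of $\HH_k$ and $y_{k,1},\dots,y_{k,t-1}$ only, then
the sum \emph{DoF} are at most $1+2B$, for all $M$ and $K$.
\end{theorem}

\section{Converse of Theorem~\ref{thm:main}}\label{sec:conv}
The proof has three ingredients.
\begin{itemize}
\item The feedback rate bounds the information that the messages and the input
carry about the channels. Hence the channels of a few randomly chosen users are
almost independent of the input (Lemma~\ref{lem:fb}).
\item Given only those few channels, the outputs of those users are almost
uniform below a suitable resolution (Lemma~\ref{lem:proj}). This resolution
changes little when one message is revealed (Lemma~\ref{lem:prof}).
\item Given all the channels and its own message, a user's output is not uniform
there, because the user decodes. The difference is information about the
channels, and it adds up over the chosen users.
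\end{itemize}

\subsection{Discretization}
Fix $M$, $K$, $B$ and a reliable sequence of codes for each $P$. Put
$J=\lceil\frac12\log P\rceil$. \emph{In the converse proofs, all entropies and
mutual informations are divided by $2nJ$.} A term $o(1)$ tends to zero when
$n\to\infty$ and then $P\to\infty$, uniformly in the profiles and conditioning
variables introduced below. The letter $C$ denotes constants depending only on
$M$ and $K$. Put $d_k=H(W_k)$ and $d=\sum_kd_k$.

Obtain $V_t$ from $\mathbf x_t/\sqrt P$ by rounding each real coordinate down to a
multiple of $2^{-J}$. Obtain $Y_{k,t}$ from
$\mathbf h_{k,t}^TV_t/\|\mathbf h_{k,t}\|$ in the same way. Then $V=(V_t)_t$ takes
finitely many values, and $Y_k=(Y_{k,t})_t$ is a function of $(V,\HH_k)$.

A \emph{profile} is a vector $\ell\in\{0,\dots,J\}^n$, which specifies a resolution
in each channel use. Its size is $|\ell|=\frac1{nJ}\sum_t\ell_t\in[0,1]$. Profiles
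may be random, and we write $\mean{\ell}=\E|\ell|$. An \emph{$\ell$-cell} is a
product over $t$ of half-open dyadic cubes of side $2^{-\ell_t}$. Let $V[\ell]$ be
the pair formed by $\ell$ and the $\ell$-cell containing $V$. Define $Y_k[\ell]$
likewise. For all random profiles $\ell,\ell'$,
\begin{align}
H(\ell)&=o(1),\qquad H(V[0])=o(1),\label{eq:f1}\\
H(Y_k\mid Y_k[\ell])&\le1-\mean{\ell},\label{eq:f2}\\
H(Y_k[\ell']\mid V[\ell],\HH_k)&\le\mean{(\ell'-\ell)^+}+o(1).\label{eq:f3}
\end{align}
Here \eqref{eq:f1} holds because there are $(J+1)^n$ profiles, and because $V[0]$
is described by $2Mn$ integers of bounded average second moment. Inequality
\eqref{eq:f2} counts subcells. For \eqref{eq:f3}, note that a cube of side
$2^{-\ell_t}$ projects onto a set that meets at most $C4^{(\ell'_t-\ell_t)^+}$
dyadic squares of side $2^{-\ell'_t}$.

\begin{lemma}\label{lem:fb}
Let $\zeta_k=I(W,X;\epsilon_k\mid\HH)$. Then
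\begin{equation}\label{eq:fb}
I(W,V;\HH)\le B,\qquad\sum_k\zeta_k\le B,\qquad
H(W_k\mid Y_k,\HH)\le\zeta_k+o(1).
\end{equation}
Moreover, the average of $I(W,V;\HH_S)$ over all sets $S$ of $u$ users is at most
$uB/K$.
\end{lemma}
\begin{proof}
The input is a function of $W$ and the feedback, and $W$ is independent of the
channels and the noise. So \eqref{eq:budget} gives
$I(W,X;\HH,\epsilon_1,\dots,\epsilon_K)\le B$. The first two claims follow, since
the $\epsilon_k$ are independent given $\HH$.

The difference $y_{k,t}-\sqrt P\|\mathbf h_{k,t}\|Y_{k,t}$ has modulus at most
$C\|\mathbf h_{k,t}\|+|\epsilon_{k,t}|$, so its second moment is bounded. Therefore
\[
I(W,X;y_k\mid Y_k,\HH)=h(y_k\mid Y_k,\HH)-h(\epsilon_k)+\zeta_k\le\zeta_k+o(1),
\]
and Fano's inequality gives the third claim.

Finally, take the users in a uniformly random order $k_1,\dots,k_K$. Since the
$\HH_k$ are independent, the average of
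$I(W,V;\HH_{k_i}\mid\HH_{k_1},\dots,\HH_{k_{i-1}})$ is nondecreasing in $i$. These
$K$ averages sum to at most $B$, so the first $u$ sum to at most $uB/K$.
\end{proof}

\subsection{Resolution Profiles}
For a random variable $U$ and a deterministic profile $\ell$, let
\[
r_U(\ell)=-\frac{1}{2nJ}\log\Pr(V\in Q\mid U),\qquad
\text{evaluated at the $\ell$-cell $Q$ that contains $V$}.
\]
This is a function of $(U,V)$, and it is nondecreasing in $\ell$. If a random
profile is substituted for $\ell$, then
\begin{equation}\label{eq:f4}
\E\,r_U(\ell)\le H(V[\ell]\mid U)\le\E\,r_U(\ell)+o(1).
\end{equation}
The left inequality holds because a profile--cell pair is at most as likely as the
cell. The right one is Gibbs' inequality for the distribution
$(J+1)^{-n}\Pr(V\in Q\mid U)$ on such pairs.

For real $\theta$, define the random profile
\begin{equation}\label{eq:min}
\ell_\theta(U)=\arg\min_{\ell}\ \{r_U(\ell)-\theta|\ell|\},
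\end{equation}
with ties broken in a fixed order. Informally, it marks the digits of the input
that carry fewer than $\theta$ streams when $U$ is known. The next two lemmas are
proved in the Appendix.

\begin{lemma}\label{lem:proj}
Let $A\subseteq S$ be sets of users with $|A|=j$, and let the profile $\ell$ be a
function of $(U,V)$. Then
\begin{equation}\label{eq:proj}
H(Y_A\mid U,\HH_S,V[\ell])\ge
\E\min_{\ell'\ge\ell}\big\{r_U(\ell')-r_U(\ell)+j(1-|\ell'|)\big\}
-2I(U,V;\HH_S)-o(1).
\end{equation}
If $\ell=\ell_\theta(U)$ with $\theta\ge j$, the expectation equals
$j(1-\mean{\ell})$.
\end{lemma}

\begin{lemma}\label{lem:prof}
For fixed $T,\eta>0$, every $U$ and every $k$,
\begin{align}
\int_0^TH\big(V[\ell_{\theta-\eta}(U)]\mid U\big)\,d\theta
&\le\frac{T^2}{4}+o(1),\label{eq:p1}\\
\int_0^T\big\langle\big(\ell_\theta(U,W_k)-\ell_{\theta-\eta}(U)\big)^+\big\rangle
\,d\theta&\le d_k+\eta+o(1).\label{eq:p2}
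\end{align}
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:conv}}
Let $k_1,\dots,k_u$ be distinct users, let $S$ be their set, and let $\avg$ denote
the average over all such lists. Put
$Z_j=(W_S,\HH_S,Y_{k_1},\dots,Y_{k_{j-1}})$. Since $Y_S$ is a function of
$(V,\HH_S)$, Lemma~\ref{lem:fb} gives
\begin{equation}\label{eq:chain}
B\ge I(Y_S;\HH\mid W_S,\HH_S)=\sum_{j=1}^u\Delta_j,\qquad
\Delta_j=I(Y_{k_j};\HH\mid Z_j)\ge0 .
\end{equation}
Fix $\eta>0$, an index $j\le u-q$ and a number $\theta\in[j+q,j+q+1]$. Write
\[
k=k_j,\qquad S'=S\setminus\{k\},\qquad
\ell'=\ell_\theta(W_S),\qquad\ell=\ell_{\theta-\eta}(W_{S'}).
\]
The variable $Y_k[\ell']$ is a function of $(Y_k,\ell')$. Using \eqref{eq:f1}, and
then \eqref{eq:f3} with both profiles equal to $\ell'$, we obtain
\begin{align}
\Delta_j&\ge I(Y_k;\HH\mid Z_j,Y_k[\ell'])-o(1)\nonumber\\
&\ge H(Y_k\mid Z_j,V[\ell'])-H(Y_k\mid W_k,\HH,Y_k[\ell'])-o(1).\label{eq:two}
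\end{align}

\emph{The first term of \eqref{eq:two}.} For $i\le j+q$, define
\[
\delta_i=\avg\big[1-\mean{\ell'}-H(Y_{k_i}\mid Z_i,V[\ell'])\big].
\]
By \eqref{eq:f3}, $\delta_i\ge-o(1)$. The profile $\ell'$ depends on the list only
through the set $S$, and conditioning reduces entropy. Hence $\delta_i$ is
nondecreasing in $i$. Apply Lemma~\ref{lem:proj} with $U=W_S$ and
$A=\{k_1,\dots,k_{j+q}\}$, noting that $\theta\ge j+q$. Together with
Lemma~\ref{lem:fb}, it gives $\sum_{i\le j+q}\delta_i\le2uB/K+o(1)$. The last $q+1$
terms of this sum are each at least $\delta_j$, so
\begin{equation}\label{eq:first}
\avg H(Y_k\mid Z_j,V[\ell'])\ge1-\avg\mean{\ell'}-\frac{2uB}{K(q+1)}-o(1).
\end{equation}

\emph{The second term of \eqref{eq:two}.} By the chain rule, followed by
\eqref{eq:f2}, \eqref{eq:f3} and \eqref{eq:fb},
\begin{align}
H(Y_k\mid W_k,\HH,Y_k[\ell'])
&\le H(Y_k\mid Y_k[\ell'])-H(W_k\mid\HH,Y_k[\ell'])+H(W_k\mid\HH,Y_k)\nonumber\\
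&\le1-\mean{\ell'}-H(W_k\mid\HH,V[\ell])+\mean{(\ell'-\ell)^+}+\zeta_k+o(1).
\label{eq:second}
\end{align}
For a given $S'$, the profile $\ell$ does not depend on the choice of $k$, and $k$
ranges uniformly over the $K-u+1$ users outside $S'$. The messages and $\HH$ are
independent, so
\[
\sum_{k\notin S'}I(W_k;\HH,V[\ell])
\le\sum_{k\notin S'}I(W_k;V[\ell]\mid\HH,W_{S'})\le H(V[\ell]\mid W_{S'}).
\]
It follows that
\begin{equation}\label{eq:third}
\avg H(W_k\mid\HH,V[\ell])\ge\frac dK-\frac{\avg H(V[\ell]\mid W_{S'})}{K-u+1}.
\end{equation}

\emph{Summation.} Combining \eqref{eq:two}--\eqref{eq:third} with
$\avg\zeta_k\le B/K$ yields
\begin{equation}\label{eq:step}
\avg\Delta_j\ge\frac1K\Big(d-B-\frac{2uB}{q+1}\Big)
-\frac{\avg H(V[\ell]\mid W_{S'})}{K-u+1}-\avg\mean{(\ell'-\ell)^+}-o(1).
\end{equation}
The pair $(S,k)$ has the same distribution for every $j$. So the two averages on
the right are nonnegative functions of $\theta$ that do not depend on $j$.
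Integrate \eqref{eq:step} over $\theta\in[j+q,j+q+1]$ and sum over
$j=1,\dots,u-q$. These intervals tile $[q+1,u+1]$. By \eqref{eq:chain} and
Lemma~\ref{lem:prof} with $T=u+1$,
\[
B\ge\frac{u-q}{K}\Big(d-B-\frac{2uB}{q+1}\Big)
-\frac{(u+1)^2}{4(K-u+1)}-\frac dK-\eta-o(1).
\]
Take limits along codes with $d\to d^*$, and then let $\eta\to0$. This proves
\eqref{eq:conv}. \hfill$\Box$

\subsection{The Upper Bound in \eqref{eq:main}}
Put $s=\sqrt{KB}$, so that $s(B/K)^{1/4}=\sqrt{sB}\ge B$. We must show that
$d^*\le s+O(1+\sqrt{sB})$, where all implied constants in this subsection are
absolute. If $K<10$ or $s\ge K/16$, this follows from $d^*\le K$.

Otherwise take $q=\lfloor\sqrt{sB}\rfloor\le s/4$, $v=\lceil2s\rceil+1$ and
$u=v+q+1$. Then $u\le3s+3\le K/2$, and \eqref{eq:conv} gives
\[
d^*\le\frac{s^2}{v}+2B\Big(1+\frac{2u}{q+1}\Big)
+\Big(1+\frac{2u}{K}\Big)\frac{(v+q+2)^2}{4v}.
\]
The first term is at most $s/2$. The second is $O(\sqrt{sB})$, because
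$q+1\ge\max\{1,\sqrt{sB}\}$. Since $q+2\le2v$, the third is
\[
\frac v4+O(q+1)+O\Big(\frac{(s+1)^2}{K}\Big)=\frac s2+O(1+\sqrt{sB}).
\]
Adding the three terms proves the bound. \hfill$\Box$

\section{Achievability of Theorem~\ref{thm:main}}\label{sec:ach}
The case $m=1$ of Proposition~\ref{prop:ach} is single-user transmission, so let
$m\ge2$. Only $m$ antennas are active, and the channel vectors are restricted to
them. Users $1,\dots,m$ are \emph{helpers}, which send feedback and receive no
data. The users in $\mathcal K=\{m+1,\dots,K\}$ receive data and send no feedback.
We first describe one frame without noise or rounding.

Let $D=m(K-m)$. Vectors in $\mathbb C^D$ and exponents $\alpha\in\mathbb Z^D$ are
indexed by pairs $(k,a)$ with $k\in\mathcal K$ and $1\le a\le m$. The unit
exponents are $e_{k,a}$, and
$\mathbf z^\alpha=\prod_{k,a}z_{k,a}^{\alpha_{k,a}}$. Fix a large integer $\nu$ and
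put
\[
\mathcal I_i=\{0,\dots,\nu-1+i\}^D,\qquad N_i=|\mathcal I_i|=(\nu+i)^D,
\qquad i=0,1,2 .
\]
We use one standard fact twice. If $N$ distinct monomials are evaluated at $N$
independent random points with densities, the resulting $N\times N$ matrix is
almost surely invertible. Indeed, its determinant is a nonzero polynomial in the
points.

\subsection{Data Phase}
Each $k\in\mathcal K$ is assigned its own block $\mathcal B_k$ of $N_0$ channel
uses. For $t\in\mathcal B_k$, the vector $\mathbf x_t$ consists of $m$ new symbols
for user $k$, sent without precoding.

Let $\mathbf A_t$ be the matrix with rows
$\mathbf h_{1,t}^T,\dots,\mathbf h_{m,t}^T$, which is almost surely invertible. Put
$\mathbf b_t=\mathbf A_t\mathbf x_t$ and
$\mathbf g_{k,t}^T=\mathbf h_{k,t}^T\mathbf A_t^{-1}$. In every use of this phase,
helper $a$ observes the entry $b_{a,t}$, and user $k\in\mathcal K$ observes
\begin{equation}\label{eq:obs}
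y_{k,t}=\mathbf g_{k,t}^T\mathbf b_t .
\end{equation}
Each user in $\mathcal K$ lacks $m-1$ equations for every use in its block. They
are supplied in $m-1$ rounds.

\subsection{The Sketches of One Round}
Each round has its own vectors $\mathbf c_t\in\mathbb C^m$, one for each use $t$ of
the data phase. They are drawn as i.i.d.\ Gaussian vectors when the code is
designed. Define $\mathbf z_t\in\mathbb C^D$ by
\begin{equation}\label{eq:z}
(z_{t,k,1},\dots,z_{t,k,m})^T=
\begin{cases}
\mathbf g_{k,t},&t\notin\mathcal B_k,\\
\mathbf c_t,&t\in\mathcal B_k.
\end{cases}
\end{equation}
From its own outputs, helper $a$ computes the sketch
\begin{equation}\label{eq:sketch}
\sigma_a(\alpha)=\sum_t\mathbf z_t^\alpha\,b_{a,t},\qquad\alpha\in\mathcal I_1,
\end{equation}
where the sum runs over the whole data phase. For $k\in\mathcal K$ and
$\alpha\in\mathcal I_0$, equations \eqref{eq:obs}--\eqref{eq:sketch} give
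\begin{equation}\label{eq:key}
\lambda_k(\alpha)\triangleq\sum_{a=1}^m\sigma_a(\alpha+e_{k,a})
=\underbrace{\sum_{t\notin\mathcal B_k}\mathbf z_t^\alpha\,y_{k,t}}_{\text{known to user }k}
+\sum_{t\in\mathcal B_k}\mathbf z_t^\alpha\,\mathbf c_t^T\mathbf b_t .
\end{equation}

Suppose that user $k$ learns $\lambda_k(\alpha)$ for all $\alpha\in\mathcal I_0$.
It subtracts the known sum. The points $\mathbf z_t$, $t\in\mathcal B_k$, are
independent and have densities, so the $N_0\times N_0$ matrix
$(\mathbf z_t^\alpha)$ is almost surely invertible. User $k$ therefore obtains
$\mathbf c_t^T\mathbf b_t$ for every $t\in\mathcal B_k$. The $m-1$ vectors
$\mathbf c_t$ of the different rounds and $\mathbf g_{k,t}$ are almost surely
linearly independent. After all rounds, user $k$ thus knows $\mathbf b_t$, and
hence $\mathbf x_t$, throughout $\mathcal B_k$. By Fubini's theorem, the vectors
$\mathbf c_t$ can be fixed so that this holds for almost all channels.

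\begin{remark}
\textbf{[Origin of the factor $K$]}
A round produces $mN_1$ sketch symbols, and $N_1/N_0\to1$ as $\nu\to\infty$. These
symbols give $N_0$ new equations to each of the $K-m$ users. Every user extracts a
different combination from the same sketches, and removes its interference with
signals that it overheard but never reported.
\end{remark}

\subsection{Delivery}
\emph{With delayed feedback.} The helpers feed back all $mN_1$ sketch symbols of
the round. The transmitter broadcasts them from one antenna, one per channel use.
Each user then forms its own $\lambda_k$.

\emph{With current channel knowledge at the helpers.} The sums $\lambda_k$ can be
formed by the channel in only $N_2$ uses. Helper $a$ defines the polynomial
\[
p_a(\boldsymbol\xi)=\sum_{\alpha\in\mathcal I_1}\sigma_a(\alpha)\,
\boldsymbol\xi^{\nu\mathbf 1-\alpha},
\]
where $\mathbf 1$ is the all-ones exponent. Let $\boldsymbol\xi_t\in\mathbb C^D$
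list the channel entries of the users in $\mathcal K$ at use $t$. Before each of
the $N_2$ uses, helper $a$ feeds back the single number $p_a(\boldsymbol\xi_t)$,
and the transmitter sends it on antenna $a$. User $k$ receives the value at
$\boldsymbol\xi_t$ of the polynomial $\sum_a\xi_{k,a}p_a(\boldsymbol\xi)$. All
exponents of this polynomial lie in $\mathcal I_2$, so the $N_2$ values almost
surely determine it. For $\alpha\in\mathcal I_0$, its coefficient of
$\boldsymbol\xi^{\nu\mathbf 1-\alpha}$ is exactly $\lambda_k(\alpha)$.

A frame carries $m(K-m)N_0$ data symbols and uses the following resources.
\begin{center}
\begin{tabular}{l|c|c}
 & Channel uses & Feedback symbols\\ \hline
Current & $(K-m)N_0+(m-1)N_2$ & $m(m-1)N_2$\\
Delayed & $(K-m)N_0+m(m-1)N_1$ & $m(m-1)N_1$
\end{tabular}
\end{center}
As $\nu\to\infty$, the numbers of data and feedback symbols per channel use tend to
\eqref{eq:ach1} and \eqref{eq:ach2}. Outputs are needed only after the data phase
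has ended, so each phase can occupy many subbands in parallel.

\subsection{Noise and Finite-Rate Feedback}
Fix $\nu$ and a small $p>0$. Each number to be fed back is rounded to the nearest
Gaussian integer. It is replaced by $0$ if the result has modulus greater than
$\sqrt{P/m}$. Each feedback symbol then costs $\log P+O(1)$ bits, and the delivery
phase always satisfies the power constraint.

All other operations in a frame are linear. Their finitely many coefficients are
almost surely finite and do not depend on $P$. Choose $G$ such that, with
probability at least $1-p/2$, all these coefficients and all channel entries have
modulus at most $G$. Call the frame \emph{good} if, in addition, every noise sample
has modulus at most $\log P$. For large $P$, a frame is good with probability at
least $1-p$. These events are independent across frames and do not depend on the
data.

Take the data symbols from the Gaussian-integer multiples of $(\log P)^2$ with
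modulus at most $c\sqrt P$. Here $c>0$ is a sufficiently small constant, depending
on $G$, $\nu$, $m$ and $K$. This alphabet has $P^{1-o(1)}$ points. In a good frame
and for large $P$, no feedback symbol overflows. The linear estimates then differ
from the data by linear combinations of noise and rounding errors, which are
$O(\log P)$. Every data symbol is therefore decoded correctly.

Finally, code each user's data across frames with a Gilbert--Varshamov code that
corrects a fraction $2p$ of the frames. Its rate is at least $1-4p-o(1)$ as
$P\to\infty$, and its error probability vanishes as the number of frames grows. Any
excess over the feedback budget is removed by idling for a fraction of time that
vanishes as $P$ and $\nu$ grow. Letting $P\to\infty$, $p\to0$ and $\nu\to\infty$, in
this order, proves Proposition~\ref{prop:ach}. \hfill$\Box$

\subsection{Completion of the Proof of Theorem~\ref{thm:main}}
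The lower bound in \eqref{eq:main} is trivial unless $1\le\sqrt{KB}<K$. In that
case take $m=\min\{M,\lfloor\sqrt{KB}\rfloor\}$ in \eqref{eq:ach1}. The feedback is
at most $m^2/K\le B$, and the \emph{DoF} are at least
$m(1-m/K)\ge m(1-\sqrt{B/K})$. This proves \eqref{eq:main}, and \eqref{eq:law}
follows.

For the last statement of the theorem, apply the lower bound with budget
$\min\{B,K/4\}$, apply the upper bound when $B\le K$, and use
$1\le d^*\le\min\{M,K\}$. \hfill$\Box$

\begin{remark}
\textbf{[Fairness and delay]}
By rotating the roles, all users obtain the same \emph{DoF} and carry the same share
of the feedback. If $KB\to\infty$ and $B\to0$, then $m^2=o(K)$ above, and
\eqref{eq:ach2} shows that delayed feedback already attains \eqref{eq:law}.
\end{remark}

\section{Feedback from Local Channel Knowledge}\label{sec:local}
We prove Theorem~\ref{thm:local} in the notation of Section~\ref{sec:conv}. Let
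$B_k$ be the share of user $k$ in the budget. Let $\HH_{-k}$ be the channels of the
other users, and put $\beta_k=I(W,X;\HH_k\mid\HH_{-k})$. Under the hypothesis of the
theorem, $X$ is determined by $W$, the other users' channels and noise, and the
feedback of user $k$. Hence
\[
\beta_k+\zeta_k=I(W,X;\HH_k,\epsilon_k\mid\HH_{-k})\le B_k .
\]

For $k<K$, put $U=(W_1,\dots,W_k,\HH_{-k})$ and $\ell^*=\ell_1(U)$. Then
$I(U,V;\HH_k)\le\beta_k$. Lemma~\ref{lem:proj} with $A=S=\{k\}$ and $\ell=0$,
together with \eqref{eq:f1} and \eqref{eq:f4}, gives the first line below. The
second follows from \eqref{eq:f3}.
\begin{align*}
H(Y_k\mid W_1,\dots,W_k,\HH)&\ge H(V[\ell^*]\mid U)+1-\mean{\ell^*}-2\beta_k-o(1)\\
&\ge H(Y_{k+1}\mid W_1,\dots,W_k,\HH)-2\beta_k-o(1).
\end{align*}
By \eqref{eq:fb},
\[
d_k\le H(Y_k\mid W_1,\dots,W_{k-1},\HH)-H(Y_k\mid W_1,\dots,W_k,\HH)+\zeta_k+o(1).
\]
The sum over $k$ telescopes, and we obtain
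$d\le H(Y_1\mid\HH)+\sum_k(2\beta_k+\zeta_k)+o(1)\le1+2B+o(1)$. \hfill$\Box$

\section{Conclusion}\label{sec:concl}
When the users know the channel matrices and may feed back anything they have
observed, the total feedback needed for $d\le M$ \emph{DoF} is asymptotically
$(d^2/K)\log P$, for $1\ll d\ll K$. Additional users reduce this total, because the
same sketch of the outputs serves all of them.

These results concern independent fading, and the frames of the scheme are very
long. The cost of distributing channel knowledge among the users is not counted,
and Theorem~\ref{thm:local} shows that this knowledge is essential. We have not
determined the exact \emph{DoF} for fixed $K$, the leading constant when $B$ is of
order $K$ or larger, or the exact threshold between $m(m-2)$ and $m(m-1)$ in
Corollary~\ref{cor:fixed}.

\section*{Appendix: Proofs of Lemmas~\ref{lem:proj} and~\ref{lem:prof}}
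\subsection*{A. Proof of Lemma~\ref{lem:proj}}
The last sentence of the lemma follows from \eqref{eq:min}, which gives
$r_U(\ell')-r_U(\ell)\ge j(|\ell'|-|\ell|)$ for all $\ell'\ge\ell$.

To prove \eqref{eq:proj}, let $a$ be the integer part of $2nJ$ times the minimum
that appears there. It is a function of $(U,V)$ with values in $[0,2nJj]$, so
$H(a)=o(1)$. Put $\Xi=(U,V[\ell],a)$. Given $\Xi$, let $Q$ be the cell recorded in
$V[\ell]$, and define
\[
\mu(v)=\frac{\Pr(V=v\mid U)}{\Pr(V\in Q\mid U)}
\]
for those $v\in Q$ which, together with $U$, produce this value of $\Xi$. Set
$\mu(v)=0$ for all other $v$. Then $\mu$ is determined by $\Xi$, and $\mu(V)>0$
almost surely. For every $\ell'\ge\ell$ and every $\ell'$-cell $Q'$,
\begin{equation}\label{eq:frost}
\mu(Q')\le2^{-a}\prod_t4^{j(J-\ell'_t)} .
\end{equation}
To see this, apply the definition of $a$ at any point of $Q'$ in the support of
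$\mu$.

Fix $v$ in the support of $\mu$. For a support point $v'$, let $\ell'_t$ be the
largest integer $i\in[\ell_t,J]$ such that all real coordinates of $v_t-v'_t$ have
absolute value at most $2^{-i}$. If $\ell'_t<J$, then
$\|v_t-v'_t\|>2^{-\ell'_t-1}$. For a uniformly distributed unit vector
$\mathbf e\in\mathbb C^M$ and any $\mathbf w\ne0$,
\[
\Pr(|\mathbf e^T\mathbf w|\le\rho)\le M\rho^2/\|\mathbf w\|^2 .
\]
Draw $\HH_S$ from its unconditional law. By independence across users and channel
uses, $v$ and $v'$ produce the same $Y_A$ with probability at most
$C^n\prod_t4^{-j(J-\ell'_t)}$. The points $v'$ with a given $\ell'$ lie in at most
$3^{2Mn}$ $\ell'$-cells. Let $\Lambda$ be the $\mu$-mass of all points that produce
the same $Y_A$ as $v$. Summing over $\ell'$ and using \eqref{eq:frost}, the mean of
$2^a\Lambda$ over $\HH_S$ is at most $C^n(J+1)^n$.

Now evaluate $\Lambda$ at $v=V$. We have bounded the mean of $2^a\Lambda$ under the
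product of the laws of $(U,V)$ and $\HH_S$. The inequality
$\E_{\mathsf P}f\le D(\mathsf P\|\mathsf Q)+\log\E_{\mathsf Q}2^f$ transfers this
bound to the true joint law:
\begin{equation}\label{eq:dv}
\frac{\E[a+\log\Lambda]}{2nJ}\le I(U,V;\HH_S)+o(1).
\end{equation}
Given $(\Xi,\HH_S,Y_A)$, the measure $\mu/\Lambda$, restricted to the points that
produce $Y_A$, is a probability distribution. Gibbs' inequality and \eqref{eq:f4}
yield
\[
H(V\mid\Xi,\HH_S,Y_A)\le\frac{1}{2nJ}\E\log\frac{\Lambda}{\mu(V)}
=\frac{\E\log\Lambda}{2nJ}+H(V\mid U,V[\ell])+o(1).
\]
On the other hand, $V[\ell]$ is a function of $(U,V)$ and $H(a)=o(1)$, so
\[
H(V\mid\Xi,\HH_S)\ge H(V\mid U,V[\ell])-I(U,V;\HH_S)-o(1).
\]
Since $Y_A$ is a function of $(V,\HH_S)$, subtracting these two bounds and using
\eqref{eq:dv} gives
\[
H(Y_A\mid\Xi,\HH_S)\ge\frac{\E\,a}{2nJ}-2I(U,V;\HH_S)-o(1).
\]
Removing $a$ from the conditioning proves \eqref{eq:proj}. \hfill$\Box$

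\subsection*{B. Proof of Lemma~\ref{lem:prof}}
For each outcome, the function
$\gamma_U(\theta)=\min_\ell\{r_U(\ell)-\theta|\ell|\}$ is piecewise linear, with
slope $-|\ell_\theta(U)|$ away from its breakpoints. Since $r_U$ is nondecreasing,
$\gamma_U(0)=r_U(0)$, and $\ell_\theta(U)=0$ for $\theta<0$. Also
$\E\,r_U(0)=o(1)$ by \eqref{eq:f1}. For $\theta\ge0$ we have
\begin{equation}\label{eq:gamma}
\gamma_U(\theta)=r_U(0)-\int_0^\theta|\ell_\vartheta(U)|\,d\vartheta .
\end{equation}
Substituting $r_U(\ell_\theta(U))=\gamma_U(\theta)+\theta|\ell_\theta(U)|$, we find
\[
\int_0^T\big[r_U(\ell_\theta(U))-r_U(0)\big]d\theta
=\int_0^T(2\theta-T)\,|\ell_\theta(U)|\,d\theta\le\frac{T^2}{4}.
\]
The integrand on the left is nonnegative and vanishes for $\theta<0$. Replacing
$\theta$ by $\theta-\eta$ therefore cannot increase the integral. Taking
expectations and using \eqref{eq:f4} proves \eqref{eq:p1}.

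For \eqref{eq:p2}, put $U'=(U,W_k)$, $\ell'=\ell_\theta(U')$ and
$\ell=\ell_{\theta-\eta}(U)$. Let $\vee$ and $\wedge$ denote the entrywise maximum
and minimum. Compare $\ell'$ with $\ell\vee\ell'$, and $\ell$ with
$\ell\wedge\ell'$, in \eqref{eq:min}. By \eqref{eq:f4}, and because profiles have
entropy $o(1)$,
\begin{align*}
\theta\mean{(\ell-\ell')^+}
&\le\E\big[r_{U'}(\ell\vee\ell')-r_{U'}(\ell')\big]
=H(V[\ell]\mid V[\ell'],U')+o(1)\\
&\le H(V[\ell]\mid V[\ell\wedge\ell'],U)+o(1)
=\E\big[r_U(\ell)-r_U(\ell\wedge\ell')\big]+o(1)\\
&\le(\theta-\eta)\mean{(\ell-\ell')^+}+o(1).
\end{align*}
As $\eta$ is fixed, $\mean{(\ell-\ell')^+}=o(1)$ uniformly in $\theta$. Hence
$\mean{(\ell'-\ell)^+}=\mean{\ell'}-\mean{\ell}+o(1)$. Integrating this with the help
of \eqref{eq:gamma}, the left side of \eqref{eq:p2} is at most
\[
\E\,\gamma_U(T)-\E\,\gamma_{U'}(T)+\eta+o(1).
\]
Finally, use $\ell_T(U')$ as a competitor in the minimum defining $\gamma_U(T)$. By
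\eqref{eq:f4},
\[
\E\,\gamma_U(T)-\E\,\gamma_{U'}(T)\le I\big(W_k;V[\ell_T(U')]\mid U\big)+o(1)
\le d_k+o(1).
\]
This proves \eqref{eq:p2}. \hfill$\Box$

\end{document}
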